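\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\field}{\mathbf{k}}
\newcommand{\sR}{\mathbb{R}}
\newcommand{\sN}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}

\title[Decomposition of weakly exact persistence modules]{Decomposition of weakly exact persistence modules in any number of parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

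\begin{document}

\begin{abstract}
We characterize the persistence modules indexed over $\sR^n$ that are direct sums of rectangle modules, with no assumption on the dimensions of their spaces. They are the modules that are weakly exact on squares and that have, at each index, a basis adapted to the images and kernels along the axes. Under a mild chain condition, which holds for pointwise finite-dimensional (pfd) modules, it is enough to test decomposability on cubes with $2^n$ vertices, and the axes may be arbitrary totally ordered sets. The same results hold for blocks. They extend the theorem of Cochoy and Oudot and its known generalizations, and the pfd case with $n=2$ settles a conjecture of Botnan, Lebovici and Oudot. As an application, the interlevel-sets persistence of every continuous function on a compact polyhedron is block-decomposable.
\end{abstract}

\maketitle

\section{Introduction}

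A persistence module has a barcode when it splits into interval modules. With one parameter, every pointwise finite-dimensional (pfd) module splits in this way~\cite{bcb,cb}. With several parameters most modules do not, and one looks for local conditions that force a splitting. The model is the theorem of Cochoy and Oudot~\cite{co}: a pfd module over $\sR^2$ is a direct sum of block modules if and only if it is exact on every square.

This statement is restricted in four ways: there are two parameters, the axes are copies of $\sR$, the summands are blocks, and the spaces are finite-dimensional. The last restriction matters in the main application. Already for $x\sin(1/x)$ on $[0,1]$, the interlevel-sets persistence module is not pfd.

In this paper we address the four restrictions together. Over products of subsets of $\sR$ we characterize the rectangle-decomposable modules among \emph{all} modules (Theorem~\ref{thm:bases}). Over products of arbitrary totally ordered sets we show that, under a chain condition, rectangle-decomposability can be tested on cubes (Theorem~\ref{thm:cubes}). We also show that the hypotheses of these theorems cannot be dropped, and we determine the products over which the cube test is valid for every module.

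\subsubsection*{Related work.}
The theorem of~\cite{co} has been generalized in the pfd setting as follows. Botnan and Crawley-Boevey~\cite{bcb} extended it to products of two arbitrary totally ordered sets. Lebovici, Lerch and Oudot~\cite{llo} proved that block-decomposability can be tested on cubes for any number of parameters. Botnan, Lebovici and Oudot passed from blocks to rectangles for two parameters, first over finite grids~\cite{blo1}, then under the assumption that every interval of each axis has a countable coinitial subset~\cite{blo2}. They conjectured in~\cite{blo2} that this assumption is unnecessary. Theorem~\ref{thm:cubes} and Corollary~\ref{cor:blocks} contain these cube criteria and prove the conjecture. To our knowledge the rectangle criterion is new for $n\geq3$, even for pfd modules.

For one parameter, infinite-dimensional modules were treated by Webb~\cite{webb} over $\sN$, and under chain conditions by Crawley-Boevey~\cite{cb} and by Chazal, Crawley-Boevey and de Silva~\cite{ccd}. Our chain condition is modeled on the one in~\cite{ccd}. Bases adapted to images and kernels also appear in the work of Luo and Henselman-Petrusek~\cite{lh} on one-parameter modules over a principal ideal domain. We do not know an earlier statement of Theorem~\ref{thm:bases}, even for $n=1$. For several parameters, Bauer, Gusel and Scoccola~\cite{bgs} proved that q-tame modules decompose into indecomposables in the observable category. Corollary~\ref{cor:qtame} identifies the summands under our local conditions. The structure theorem for relative interlevel-sets cohomology in~\cite{bbf}, like the one in~\cite{co}, assumes pointwise finite dimension.

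\section{Main result}

We fix a field $\field$, non-empty totally ordered sets $T_1,\dots,T_n$, and their product $P$ with the product order. A \emph{module} $M$ over a poset is a functor to the $\field$-vector spaces of arbitrary dimension. We write $M_t$ for its spaces and $\rho_s^t$ for its maps. For $t\in P$ and $x\in T_i$, let $t[i{:}x]$ be the point obtained from $t$ by changing its $i$-th coordinate to $x$. The \emph{axial subspaces} of $M_t$ in direction $i$ are
\[
I^i_t(x)=\Ima\rho_{t[i:x]}^t\quad(x\leq t_i),\qquad
K^i_t(y)=\Ker\rho_t^{t[i:y]}\quad(y\geq t_i).
\]
As $i$ varies they form $2n$ chains.

A \emph{square} consists of points $s\leq t$ that differ in exactly two coordinates $i,j$, together with $a=s[i{:}t_i]$ and $b=s[j{:}t_j]$. We call $M$ \emph{exact} if on every square the sequence
\[
M_s\xrightarrow{\ (\rho_s^a,\ \rho_s^b)\ }M_a\oplus M_b\xrightarrow{\ \rho_a^t-\rho_b^t\ }M_t
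\]
is exact. We call it \emph{weakly exact} if on every square
\begin{equation}\label{eq:weak}
\Ima\rho_s^t=\Ima\rho_a^t\cap\Ima\rho_b^t,\qquad
\Ker\rho_s^t=\Ker\rho_s^a+\Ker\rho_s^b .
\end{equation}
Exact modules are weakly exact~\cite[Section~2]{co}, by a diagram chase that does not involve dimensions. We need three more notions.
\begin{itemize}
\item A basis of $M_t$ is \emph{adapted} if every axial subspace of $M_t$ is spanned by a subset of it.
\item $M$ is \emph{distributive} if, for every $t$, any $n$ axial subspaces of $M_t$, one in each direction, generate a distributive lattice under $+$ and $\cap$. This is automatic for $n\leq2$.
\item $M$ is \emph{c-tame} if every vector of every $M_t$ lies in some $U=\Ima\rho_s^t$, $s\leq t$, such that none of the $2n$ chains $\{U\cap I_t^i(x)\}_x$, $\{U\cap K_t^i(y)\}_y$ contains an infinite strictly decreasing sequence.
\end{itemize}
A module is c-tame if every vector lies in a finite-dimensional image $\Ima\rho_s^t$, in particular if it is pfd. It is also c-tame if its chains of axial subspaces satisfy the descending chain condition, in particular if every $T_i$ is well-ordered.

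\subsection*{Rectangles, blocks, and their associated modules}
An \emph{interval} of a poset is a non-empty convex connected subset $I$. The module $\field_I$ equals $\field$ on $I$, with identity maps, and vanishes elsewhere. A \emph{rectangle} is a product $R=\prod R_i$ of intervals $R_i\subseteq T_i$. It is a \emph{block} if all the $R_i$ are up-sets, or all are down-sets, or $R_i=T_i$ for all but at most one $i$. A module is interval-, rectangle- or block-\emph{decomposable} if it is a direct sum of modules $\field_I$ of the corresponding kind. Since $\End(\field_I)=\field$, such a decomposition is unique up to isomorphism and order by Azumaya's theorem~\cite{az}. A \emph{grid} is a product of non-empty finite subsets of the $T_i$, and a \emph{cube} is a grid whose factors have at most two elements.

\begin{thm}[No finiteness assumption]\label{thm:bases}
Let $T_1,\dots,T_n$ be subsets of $\sR$. A module $M$ over $P$ is rectangle-decomposable if and only if it is weakly exact and every $M_t$ has an adapted basis.
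\end{thm}

\begin{thm}[Cube criterion]\label{thm:cubes}
Let $T_1,\dots,T_n$ be arbitrary totally ordered sets, and let $M$ be a c-tame module over $P$, for instance a pfd one. The following are equivalent:
\begin{enumerate}
\item[(i)] $M$ is rectangle-decomposable;
\item[(ii)] the restriction of $M$ to every cube is rectangle-decomposable;
\item[(iii)] $M$ is weakly exact and distributive.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:blocks}
Both theorems remain true with ``block'' in place of ``rectangle'' and ``exact'' in place of ``weakly exact''.
\end{cor}

The theorem of~\cite{co} is the case of Corollary~\ref{cor:blocks} where $P=\sR^2$ and $M$ is pfd.

\subsection*{Proof outline}
The necessity in Theorem~\ref{thm:bases} is elementary. If $a,b\in R$ in a square then $s,t\in R$, so $\field_R$ satisfies~\eqref{eq:weak}. Hence so does any direct sum of rectangle modules, and the generators of the summands give adapted bases. The rest is organized as follows.
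\begin{itemize}
\item In Section~\ref{sec:ik} we lift each vector of an adapted basis to a morphism $\field_R\to M$. The filtration we use is a variant of the functorial filtrations of~\cite{cb,co,blo2}.
\item In Section~\ref{sec:sum} we select among these morphisms a family that is in direct sum and covers $M$, which proves Theorem~\ref{thm:bases}. In infinite dimension the selection must be made with care. We proceed by countable stages, as in Kaplansky's work on projective modules~\cite{kap}.
\item In Section~\ref{sec:grids} we pass from cubes to grids, by a splitting lemma for sequences of modules.
\item In Section~\ref{sec:compact} we show, over an arbitrary poset, that interval-decomposability is detected on finite subposets under a chain condition. Section~\ref{sec:completion} then completes the proofs.
\end{itemize}
Section~\ref{sec:sharp} discusses the hypotheses and Section~\ref{sec:appl} gives applications.

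\section{Images and kernels}\label{sec:ik}

In this section and the next, the $T_i$ are subsets of $\sR$, the module $M$ is weakly exact, and an adapted basis $B_t$ of each $M_t$ is fixed.

Write $\up R$ and $\dn R$ for the up-set and the down-set generated by a rectangle $R$, so that $R=\up R\cap\dn R$. We partially order the rectangles by
\[
R'\preceq R\iff \up R\subseteq\up R'\ \text{ and }\ \dn R'\subseteq\dn R .
\]
Thus $R'$ starts no later and ends no later than $R$ in every direction. In that case there is a \emph{canonical morphism} $\field_R\to\field_{R'}$, equal to the identity on $R\cap R'$. For a morphism $f$ defined on an interval module $\field_I$, we put $f(u)=f_u(1)$ if $u\in I$, and $f(u)=0$ otherwise.

The \emph{lifespan} of $b\in B_t$ is the rectangle $R(b)\ni t$ with factors
\[
R_i(b)=\{x\leq t_i\mid b\in I_t^i(x)\}\cup\{y\geq t_i\mid b\notin K_t^i(y)\}.
\]
For a rectangle $R\ni t$ we define
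\[
F_t(R)=\bigcap_{i=1}^n\Bigl(\bigcap_{x\in R_i,\ x\leq t_i}I_t^i(x)\ \cap\bigcap_{y\notin R_i,\ y>t_i}K_t^i(y)\Bigr).
\]
Since $B_t$ is adapted,
\begin{equation}\label{eq:F}
F_t(R)=\langle b\in B_t\mid R(b)\preceq R\rangle .
\end{equation}
We also put $F_t^-(R)=\langle b\in B_t\mid R(b)\prec R\rangle$.

\begin{lem}[Transportation]\label{lem:trans}
Let $s\leq t$.
\begin{enumerate}
\item[(a)] $\Ker\rho_s^t=\langle b\in B_s\mid t\notin R(b)\rangle$.
\item[(b)] If $s,t\in R$ then $\rho_s^t(F_s(R))=F_t(R)$.
\item[(c)] If $s,t\in R$ and $m\in F_s(R)$, then $m\in F_s^-(R)$ if and only if $\rho_s^t(m)\in F_t^-(R)$.
\end{enumerate}
\end{lem}
\begin{proof}
Suppose first that $s$ and $t$ differ only in coordinate $j$, and write $\rho=\rho_s^t$. For every $i$, every $x\leq s_i$ and every $y\geq t_i$,
\begin{equation}\label{eq:edge}
\rho(I_s^i(x))=I_t^i(x)\cap\Ima\rho,\qquad
\rho(K_s^i(y))=K_t^i(y)\cap\Ima\rho .
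\end{equation}
For $i=j$ this is immediate. For $i\neq j$ the first equality is the image part of~\eqref{eq:weak}, and the second holds because the kernel part gives $\rho^{-1}(K_t^i(y))=K_s^i(y)+\Ker\rho$.

Now $\Ker\rho$ is spanned by a subset of $B_s$, so $\rho$ commutes with arbitrary intersections of subspaces spanned by subsets of $B_s$. Apply this to the intersection defining $F_s(R)$. By~\eqref{eq:edge} the result is $F_t(R)$, because $\Ima\rho=I_t^j(s_j)$ is one of the terms defining $F_t(R)$ and is contained in the terms $I_t^j(x)$ with $x>s_j$. Changing one coordinate at a time gives (b) in general.

Assertion (a) amounts to $\Ker\rho_s^t=\sum_iK_s^i(t_i)$. We use induction on the number of coordinates in which $s$ and $t$ differ. Let $j$ be one of them, $s'=s[j{:}t_j]$ and $\rho=\rho_s^{s'}$. Using the induction hypothesis, the basis $B_{s'}$ and~\eqref{eq:edge}, we get
\[
\Ker\rho_{s'}^t\cap\Ima\rho=\sum_{i\neq j}\bigl(K_{s'}^i(t_i)\cap\Ima\rho\bigr)=\rho\Bigl(\sum_{i\neq j}K_s^i(t_i)\Bigr).
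\]
Taking preimages under $\rho$ gives (a).

For (c), note that a rectangle $R'\prec R$ that contains $t$ also contains $s$. So (a) and (b) give $\rho_s^t(F_s^-(R))=F_t^-(R)$. Moreover $F_s(R)\cap\Ker\rho_s^t\subseteq F_s^-(R)$ by (a) and~\eqref{eq:F}. The claim follows.
\end{proof}

\begin{lem}[Lifting]\label{lem:lift}
For each $b\in B_t$ there is a morphism $f_b\colon\field_{R(b)}\to M$ with $f_b(t)=b$.
\end{lem}
\begin{proof}
Put $R=R(b)$. As $T_i\subseteq\sR$, there is a sequence $t=s^0\geq s^1\geq\cdots$ coinitial in $R$. By Lemma~\ref{lem:trans}(b), $b$ lifts successively to vectors $m_k\in F_{s^k}(R)$. For $u\in R$ set $f_b(u)=\rho_{s^k}^u(m_k)$ with $k$ large. These vectors are compatible with the maps of $M$ inside $R$, and $f_b(u)\in F_u(R)$. If $v\geq u$ and $v\notin R$, then $v_i\notin R_i$ for some $i$, so $f_b(u)\in K_u^i(v_i)\subseteq\Ker\rho_u^v$.
\end{proof}

We fix such a lift for each element $b$ of the disjoint union $\cB=\bigsqcup_tB_t$.

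Any morphism $f\colon\field_R\to M$ satisfies $f(u)\in F_u(R)$ for $u\in R$. We call $f$ \emph{degenerate} if $f(u)\in F_u^-(R)$. By Lemma~\ref{lem:trans}(c) this does not depend on $u$, since any two points of $R$ have an upper bound in $R$. A subset $\Sigma\subseteq\cB$ is \emph{independent} if, for each $R$, no non-trivial linear combination of the $f_b$ with $b\in\Sigma$ and $R(b)=R$ is degenerate.

\begin{lem}\label{lem:indep}
If $\Sigma$ is independent, then $\bigoplus_{b\in\Sigma}\field_{R(b)}\to M$ is injective.
\end{lem}
\begin{proof}
Suppose $\sum c_bf_b(u)=0$ is a non-empty finite sum with $c_b\neq0$ and $u\in R(b)$. Let $R$ be $\preceq$-maximal among the lifespans that occur. By~\eqref{eq:F}, the terms with $R(b)\neq R$ do not involve the elements of $B_u$ of lifespan $R$. Hence neither does the sum of the terms with $R(b)=R$. This sum therefore lies in $F_u^-(R)$, which contradicts independence.
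\end{proof}

\section{Direct sum and covering}\label{sec:sum}

We look for an independent subset of $\cB$ whose lifts generate $M$.

Choose countable sets $D_i\subseteq T_i$, each with a fixed enumeration, such that for all $x<y$ in $T_i$ some $d\in D_i$ satisfies $x\leq d<y$. One can take a countable dense subset of $T_i$ and add the countably many points that have an immediate successor. For a rectangle $R$, let $D(R)$ be the product of the sets $D_i\cap R_i$, with $\min R_i$ adjoined whenever it exists. Then $D(R)$ is countable and coinitial in $R$.

Call $\cA\subseteq\cB$ \emph{closed} if, for all $b\in\cA$ and $s\in D(R(b))$, the expansion of $f_b(s)$ in the basis $B_s$ involves only elements of $\cA$. Unions of closed sets are closed, and each element of $\cB$ lies in a countable closed set. Closedness refers to countably many indices for each $b$. The next lemma shows that it controls all indices.

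\begin{lem}\label{lem:Sigma}
For every $t\in P$ there is an independent set $\Sigma_t\subseteq\cB$, all of whose lifespans contain $t$, with the following property. If $\cA$ is closed, $b\in\cA$ and $t\in R(b)$, then
\[
f_b(t)\in\langle f_{b'}(t)\mid b'\in\Sigma_t\cap\cA,\ R(b')\preceq R(b)\rangle .
\]
\end{lem}
\begin{proof}
To each rectangle $R\ni t$ we attach a point $\sigma(R)\in D(R)$ with $\sigma(R)\leq t$, and a tuple $\mu(R)\in(\sN\cup\{\infty\})^n$. If $t_i=\min R_i$, put $\sigma_i=t_i$ and $\mu_i=\infty$. Otherwise, let $\sigma_i$ be the first element in the enumeration of $D_i$ that lies in $R_i$ and is less than $t_i$, and let $\mu_i$ be its position in the enumeration. If $t\in R'\preceq R$, then $\mu(R')\leq\mu(R)$ coordinatewise, and equality forces $\sigma(R')=\sigma(R)$. Define
\[
\Sigma_t=\{b\in\cB\mid t\in R(b)\text{ and }b\in B_{\sigma(R(b))}\}.
\]
The elements of $\Sigma_t$ of a given lifespan $R$ all lie in the one basis $B_{\sigma(R)}$. Evaluating at $\sigma(R)$ shows that $\Sigma_t$ is independent.

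We prove the last property by well-founded induction on $\mu(R(b))$. Let $s=\sigma(R(b))$. By closedness and~\eqref{eq:F}, $f_b(s)$ is a combination of elements $b'\in B_s\cap\cA$ with $R(b')\preceq R(b)$. So $f_b(t)$ is a combination of those $f_{b'}(t)$ for which $t\in R(b')$. For each such $b'$, either $\sigma(R(b'))=s$ and then $b'\in\Sigma_t$, or $\mu(R(b'))<\mu(R(b))$ and the induction hypothesis applies.
\end{proof}

Well-order $\cB$ and choose a countable closed set around each of its elements. Taking unions over initial segments, we obtain an increasing chain of closed sets $\cA_\alpha$. It is continuous at limit ordinals, it runs from $\emptyset$ to $\cB$, and the differences $\Delta_\alpha=\cA_{\alpha+1}\setminus\cA_\alpha$ are countable. For each $\alpha$, arrange the countable set $\bigcup_{b\in\Delta_\alpha}D(R(b))$ in a finite or infinite list $t^1,t^2,\dots$ We \emph{select} $b\in\Delta_\alpha$ if $b\in\Sigma_{t^k}$, where $t^k$ is the first term of this list that lies in $R(b)$. Let $\Sigma$ be the set of all selected elements, over all stages $\alpha$.

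\begin{prop}\label{prop:direct}
The set $\Sigma$ is independent.
\end{prop}
\begin{proof}
Suppose a non-trivial combination of lifts of selected elements of lifespan $R$ is degenerate. Let $\alpha$ be the last stage that contributes to it, and let $t$ be the first term of the list of stage $\alpha$ that lies in $R$. The elements contributed by stage $\alpha$ lie in $\Sigma_t\setminus\cA_\alpha$. Every other element $b$ lies in $\cA_\alpha$. For such $b$, Lemma~\ref{lem:Sigma} shows that $f_b(t)$ is congruent modulo $F_t^-(R)$ to a combination of vectors $f_{b'}(t)$ with $b'\in\Sigma_t\cap\cA_\alpha$ and $R(b')=R$. Substituting, we contradict the independence of $\Sigma_t$.
\end{proof}

\begin{prop}\label{prop:cover}
The images of the morphisms $f_b$, $b\in\Sigma$, generate $M$.
\end{prop}
\begin{proof}
Let $N$ be the submodule they generate. We show by transfinite induction that $\Ima f_b\subseteq N$ for all $b\in\cA_\alpha$. This suffices, since each $B_t$ spans $M_t$. Limit stages are clear. Assume the assertion for $\alpha$, put $\cG=\cA_\alpha\cup(\Sigma\cap\Delta_\alpha)$, and let $t^1,t^2,\dots$ be the list of stage $\alpha$. We claim that for all $k$ and all $b\in\cA_{\alpha+1}$ with $t^k\in R(b)$,
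\begin{equation}\label{eq:claim}
f_b(t^k)\in\langle f_g(t^k)\mid g\in\cG,\ R(g)\preceq R(b)\rangle .
\end{equation}
The right-hand side lies in $N$, and for $b\in\Delta_\alpha$ the list contains a coinitial subset of $R(b)$. So the claim gives the assertion for $\alpha+1$.

We prove~\eqref{eq:claim} by induction on $k$ and, for fixed $k$, on $\nu(R(b))$, where
\[
\nu(R)=\#\{j<k\mid t^j\in\dn R\}.
\]
The function $\nu$ is monotone for $\preceq$, so by Lemma~\ref{lem:Sigma} we may assume that $b\in\Sigma_{t^k}$. If $b\in\cG$ there is nothing to prove. Otherwise $b\in\Delta_\alpha$ was not selected, so $R=R(b)$ contains some $t^j$ with $j<k$. By induction, $f_b(t^j)=\sum c_gf_g(t^j)$ with $g\in\cG$ and $R(g)\preceq R$. Composing each $f_g$ with the canonical morphism $\field_R\to\field_{R(g)}$, we obtain a morphism $h\colon\field_R\to M$ with
\[
h(u)=f_b(u)-\sum c_gf_g(u)\quad(u\in R),\qquad h(t^j)=0 .
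\]
Lemma~\ref{lem:Sigma}, applied to $b$ and to each $g$ with $t^k\in R(g)$, gives
\[
h(t^k)=\sum c'_{b'}f_{b'}(t^k),\qquad b'\in\Sigma_{t^k}\cap\cA_{\alpha+1},\quad R(b')\preceq R,\quad c'_{b'}\neq0 .
\]
Let $u\in R$ be the coordinatewise maximum of $t^j$ and $t^k$. Then $0=h(u)=\sum c'_{b'}f_{b'}(u)$. By Lemma~\ref{lem:indep} applied to $\Sigma_{t^k}$, none of the rectangles $R(b')$ contains $u$. They all contain $t^k$, so none contains $t^j$. Since $t^j\in\up R\subseteq\up R(b')$, this means that $t^j\notin\dn R(b')$, whence $\nu(R(b'))<\nu(R)$. Thus~\eqref{eq:claim} holds for each $b'$, and therefore for $b$.
\end{proof}

Lemma~\ref{lem:indep} and Propositions~\ref{prop:direct} and~\ref{prop:cover} give $M\simeq\bigoplus_{b\in\Sigma}\field_{R(b)}$. This proves Theorem~\ref{thm:bases}.

\section{From cubes to grids}\label{sec:grids}

We begin with a standard fact. Let $G$ be a finite poset, and consider two interval-decomposable modules $E=\bigoplus_J\field_J\otimes E_J$ and $A=\bigoplus_J\field_J\otimes A_J$, where $J$ ranges over the intervals of $G$ and the vector spaces $E_J,A_J$ are arbitrary. Since $\End(\field_J)=\field$, a morphism $g\colon E\to A$ has a \emph{diagonal}, consisting of linear maps $g_J\colon E_J\to A_J$.

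\begin{lem}\label{lem:diag}
\begin{enumerate}
\item[(a)] The morphism $g$ is a split monomorphism if and only if every $g_J$ is injective. In that case its image has an interval-decomposable complement.
\item[(b)] Every direct summand of $A$ is isomorphic to $\bigoplus_J\field_J\otimes A'_J$ for some subspaces $A'_J\subseteq A_J$.
\end{enumerate}
\end{lem}
\begin{proof}
The radical of the finite-dimensional algebra $\End(\bigoplus_J\field_J)$ is the sum of the spaces $\Hom(\field_J,\field_{J'})$ with $J\neq J'$, and it is nilpotent. Hence taking diagonals respects composition, and a morphism with bijective diagonal is an isomorphism. In particular a split monomorphism has injective diagonal. Conversely, if $A_J=g_J(E_J)\oplus C_J$ with $g_J$ injective, then $E\oplus\bigoplus_J\field_J\otimes C_J\to A$ has bijective diagonal. This proves (a).

For (b), let $p$ be an idempotent endomorphism of $A$ and let $p_0$ be its diagonal, viewed as an endomorphism. Then $w=pp_0+(1-p)(1-p_0)$ has diagonal $1$ and satisfies $wp_0=pw$. So $\Ima p\simeq\Ima p_0$.
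\end{proof}

For a module $Y$ and integers $a\leq b$, let $Y[a,b]$ be the sequence of modules that equals $Y$ in positions $a,\dots,b$, with identity maps, and vanishes elsewhere.

\begin{lem}[Splitting]\label{lem:split}
Let $X_1\to\cdots\to X_r$ be a sequence of modules over some poset, with composites $\varphi_a^b\colon X_a\to X_b$ for $a\leq b$. Suppose that the kernel and the image of every $\varphi_a^b$ are direct summands. Then the sequence is a finite direct sum of sequences $Y[a,b]$, with $Y$ a summand of $X_a$.
\end{lem}
\begin{proof}
We use induction on the number of pairs $a\leq b$ with $\varphi_a^b\neq0$. If there is none, the sequence is zero. Otherwise choose such a pair with $b-a$ maximal, and write $X_a=Y\oplus\Ker\varphi_a^b$. Since $\Ima\varphi_a^b$ is a summand, there is $\pi\colon X_b\to Y$ such that $\pi\varphi_a^b$ is the identity on $Y$. By maximality, $\varphi_a^{b+1}$ and $\varphi_{a-1}^b$ vanish whenever they are defined. Hence the maps $\varphi_a^c|_Y$ and $\pi\varphi_c^b$, for $a\leq c\leq b$, define morphisms of sequences $Y[a,b]\to X\to Y[a,b]$ whose composite is the identity.

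Thus $X\simeq Y[a,b]\oplus X'$, and the composite $X'_a\to X'_b$ is zero. The kernels and images in $X'$ are summands of those in $X$. They are therefore summands of the terms of $X$, hence of the terms of $X'$ that contain them. The induction hypothesis applies to $X'$.
\end{proof}

\begin{prop}\label{prop:grids}
If $M$ is rectangle-decomposable on every cube of $P$, then it is so on every grid.
\end{prop}
\begin{proof}
We use induction on the size of the grid $G$. If $G$ is not a cube, we may assume that $G=\{x_1<\dots<x_r\}\times G'$ with $r\geq3$. View $M|_G$ as a sequence $X_1\to\cdots\to X_r$ of modules over $G'$. For $a<b$, the restriction of $M$ to $\{x_a,x_b\}\times G'$ is rectangle-decomposable by induction. So $X_a\to X_b$ is a direct sum of maps of the forms $\field_R\to0$, $0\to\field_R$ and $\mathrm{id}\colon\field_R\to\field_R$. In particular its kernel and image are summands, and every $X_a$ is rectangle-decomposable. By Lemma~\ref{lem:split}, $M|_G$ is a sum of sequences $Y[a,b]$. Each $Y$ is rectangle-decomposable by Lemma~\ref{lem:diag}(b), hence so is $Y[a,b]$.
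\end{proof}

\section{From finite subposets to the whole poset}\label{sec:compact}

In this section $M$ is a module over an arbitrary poset $Q$, and $G,G'$ denote finite subsets of $Q$. For $t\in G$, a subspace of $M_t$ is \emph{$G$-invariant} if every endomorphism of $M|_G$ preserves it. It is then $G'$-invariant for all $G'\supseteq G$. A subspace is \emph{invariant} if it is $G$-invariant for some $G$. An invariant subspace is \emph{artinian} if it contains no infinite strictly decreasing sequence of invariant subspaces. These subspaces play the role of the pp-definable subgroups in the theory of $\Sigma$-pure-injective modules~\cite{prest}, whose relevance to persistence was noted in~\cite{cb}. No result from that theory is needed.

\begin{thm}\label{thm:compact}
Suppose that every vector of every $M_t$ lies in an artinian subspace, and that $M|_G$ is interval-decomposable for every finite $G\subseteq Q$. Then $M$ is interval-decomposable.
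\end{thm}
\begin{proof}
For an interval $J$ of $G$ and $s\in J$, the subspace
\[
\Tr_s(J,G)=\{f(s)\mid f\in\Hom(\field_J,M|_G)\}
\]
is $G$-invariant. We will use the following fact.
\begin{itemize}
\item[$(*)$] If $e\colon\field_J\to M|_G$ is a split monomorphism and $e(s)$ lies in a $G$-invariant subspace $W$, then $\Tr_s(J,G)\subseteq W$.
\end{itemize}
Indeed, if $r$ is a retraction of $e$, then the endomorphism $fr$ sends $e(s)$ to $f(s)$.

Call a set of morphisms $g_\alpha\colon\field_{I_\alpha}\to M$, with $I_\alpha$ intervals of $Q$, \emph{pure} if $\bigoplus\field_{I_\alpha}\to M$ restricts to a split monomorphism on every $G$. By Lemma~\ref{lem:diag}(a), a set is pure if its finite subsets are. So Zorn's lemma provides a maximal pure set. Its image $N\simeq\bigoplus\field_{I_\alpha}$ is a submodule of $M$. We suppose that $N\neq M$ and we enlarge the set.

By the chain hypothesis there are $t\in Q$ and an invariant subspace $U\subseteq M_t$ that is minimal among those not contained in $N_t$. Say $U$ is $G_0$-invariant. From now on all finite sets $G$ contain $G_0$. Call $e\colon\field_J\to M|_G$ \emph{admissible} if $t\in J$, $e(t)\in U$, and $N|_G\oplus\field_J\to M|_G$ is a split monomorphism.

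\medskip
\paragraph*{\bf Step 1: the interval.}
By Lemma~\ref{lem:diag}(a) there is a decomposition
\begin{equation}\label{eq:compl}
M|_G=N|_G\oplus\bigoplus_\beta e_\beta(\field_{J_\beta}).
\end{equation}
The projections preserve $U$. So if $m\in U\setminus N_t$, then $m$ has a non-zero coefficient on some $e_\beta(t)\neq0$, and any such $e_\beta$ is admissible.

If $e\colon\field_J\to M|_G$ is admissible, then $\Tr_t(J,G)=U$ by $(*)$ and the minimality of $U$. Let $e'\colon\field_{J'}\to M|_G$ also be admissible. Then $e'(t)=f(t)$ for some $f\colon\field_J\to M|_G$, and composing $f$ with a retraction of $e'$ gives a morphism $\field_J\to\field_{J'}$ that is non-zero at $t$. By symmetry there is also one in the other direction. Both composites are non-zero scalars, so $J=J'$. We denote this interval by $J_G$.

Every $f\colon\field_{J_G}\to M|_G$ with $f(t)\in U\setminus N_t$ is admissible. Indeed, its component in some admissible summand of~\eqref{eq:compl} is a non-zero endomorphism of $\field_{J_G}$, hence an isomorphism.

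Let $G\subseteq G'$. Restricting an admissible morphism over $G'$ to $G$, and then to the summand that is non-zero at $t$, gives an admissible morphism. So $J_G$ is the connected component of $t$ in $J_{G'}\cap G$. It follows that the directed union $I=\bigcup_GJ_G$ is an interval of $Q$.

\medskip
\paragraph*{\bf Step 2: for each $s\in I$, the space $\Tr_s(J_G,G)$ is artinian when $G$ is large.}
These spaces decrease as $G$ grows, so it is enough to find one that is artinian. Take $G$ with $s\in J_G$, an admissible $e$ over $G$, and an artinian subspace $V\ni e(s)$. Say $V$ is $G'$-invariant, with $G'\supseteq G$. The subspace
\[
\{f(t)\mid f\in\Hom(\field_{J_G},M|_G),\ f(s)\in V\}\subseteq U
\]
is $G'$-invariant and contains $e(t)\notin N_t$, so it equals $U$. Let $e'$ be admissible over $G'$, with retraction $r$, and choose $f$ as in the display with $f(t)=e'(t)$. Then $r(f(t))=1$. Since $J_G$ is connected and contained in $J_{G'}$, we also have $r(f(s))=1$. Thus the endomorphism $e'r$ sends $f(s)\in V$ to $e'(s)$, and $e'(s)\in V$. By $(*)$, $\Tr_s(J_{G'},G')\subseteq V$.

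\medskip
\paragraph*{\bf Step 3: the morphism.}
Fix $m\in U\setminus N_t$. Consider the families $(x_s)_{s\in Y}$, with $t\in Y\subseteq I$, $x_s\in M_s$ and $x_t=m$, such that for every $G$ some $f\colon\field_{J_G}\to M|_G$ satisfies $f(s)=x_s$ on $Y\cap J_G$. There is such a family with $Y=\{t\}$, by Step~1. As each $J_G$ is finite, Zorn's lemma gives a maximal one.

Suppose that $s\in I\setminus Y$. For $G$ with $s\in J_G$, let $A_G$ be the set of values $f(s)$, for $f$ agreeing with the family on $Y\cap J_G$. It is a coset of the $G$-invariant subspace
\[
\{f(s)\mid f\in\Hom(\field_{J_G},M|_G),\ f=0\text{ on }Y\cap J_G\}\subseteq\Tr_s(J_G,G).
\]
The cosets $A_G$ decrease as $G$ grows, and by Step~2 there is a least one. Any of its elements can be taken as $x_s$, contradicting maximality. Hence $Y=I$.

The conditions for $g(s)=x_s$ to define a morphism $g\colon\field_I\to M$ involve two indices at a time, so they can be checked on a large enough $G$. They therefore hold.

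\medskip
\paragraph*{\bf Step 4: purity.}
Given $G$, choose $G'\supseteq G$ with $I\cap G\subseteq J_{G'}$. The vectors $x_s$, $s\in J_{G'}$, define a morphism $\field_{J_{G'}}\to M|_{G'}$, which is admissible by Step~1. Restricting to $G$, we see that $N|_G\oplus\field_I|_G\to M|_G$ is a split monomorphism. So $g$ can be added to our pure set, a contradiction.
\end{proof}

\section{Completion of the proof}\label{sec:completion}

We return to the product $P$ of arbitrary totally ordered sets.

\begin{lem}\label{lem:artin}
Suppose that $M$ is rectangle-decomposable on every grid. Then every subspace $U=\Ima\rho_s^t$ as in the definition of c-tameness is artinian.
\end{lem}
\begin{proof}
Clearly $U$ is invariant. Adjoin $U$ to each of the $2n$ chains $\{U\cap I_t^i(x)\}_x$ and $\{U\cap K_t^i(y)\}_y$. These chains are well-ordered by inclusion, so their product $\Lambda$ is a well-founded lattice. For $\lambda\in\Lambda$ let $V_\lambda$ be the intersection of its $2n$ entries. For a finitely generated down-set $\Delta\subseteq\Lambda$ put $V_\Delta=\sum_{\lambda\in\Delta}V_\lambda$.

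Let $W\subseteq U$ be $G$-invariant, where we may assume that $G$ is a grid. Write $M|_G=\bigoplus e_\beta(\field_{R_\beta})$. The non-zero vectors $e_\beta(t)$ form an adapted basis for $M|_G$, with lifespans $R_\beta$, and $W$ is spanned by those that it contains. If $0\neq e_\beta(t)\in W$ and $t\in R_\gamma\preceq R_\beta$, the canonical morphism $\field_{R_\beta}\to\field_{R_\gamma}$ shows that $e_\gamma(t)\in W$. By~\eqref{eq:F}, $W$ is a finite sum of spaces $F_t(R_\beta)$, computed in $M|_G$. Each of these is some $V_\lambda$. Hence $W=V_\Delta$ for some $\Delta$.

Any finitely many axial subspaces of $M_t$, together with $U$, are spanned by subsets of a common basis, as one sees by decomposing $M$ on a large grid. Therefore $V_\Delta\cap V_{\Delta'}=V_{\Delta\cap\Delta'}$, and $\Delta\cap\Delta'$ is again finitely generated. So an infinite strictly decreasing sequence of invariant subspaces of $U$ would yield one of finitely generated down-sets of $\Lambda$. Each step of the latter replaces some maximal elements by finitely many strictly smaller ones. K\"onig's lemma would then give an infinite strictly decreasing sequence in $\Lambda$, which is impossible.
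\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cubes}]
Rectangles restrict to rectangles or to the empty set, so (i) implies (ii). Each instance of weak exactness or distributivity involves a single cube, so (ii) implies (iii).

Assume (iii). At a vertex of a cube, the restricted module has at most one non-zero proper axial subspace in each direction. Finitely many subspaces that generate a distributive lattice are spanned by subsets of a common basis~\cite[Chapter~1, Proposition~7.1]{pp}. So the restriction has adapted bases, and Theorem~\ref{thm:bases} gives (ii).

Assume (ii). By Proposition~\ref{prop:grids}, $M$ is rectangle-decomposable on every grid, hence interval-decomposable on every finite set. By Lemma~\ref{lem:artin} and Theorem~\ref{thm:compact}, it is interval-decomposable. Let $\field_I$ be a summand and let $s,u\in I$. Choose a grid $G$ containing a path of comparable points from $s$ to $u$ in $I$. The component of $I\cap G$ that contains $s$ and $u$ supports a summand of $M|_G$, so it is a rectangle of $G$ by Lemma~\ref{lem:diag}. Thus $s[i{:}u_i]\in I$ for all $i$. It follows that $I$ is the product of its projections. Being convex, it is a rectangle.
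\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:blocks}]
Blocks restrict to blocks or to the empty set, and a direct sum is exact if and only if its summands are. So it suffices to show that $\field_R$ is exact precisely when $R$ is a block. By inspection, $\field_R$ fails to be exact on a square if and only if $R$ meets it in $\{a\}$ or in $\{b\}$. Such a square exists if and only if there are $i\neq j$ such that $R_i$ is not a down-set and $R_j$ is not an up-set. This is the negation of being a block.
\end{proof}

\section{Sharpness of the hypotheses}\label{sec:sharp}

\begin{exmp}[Cubes of full dimension are needed]
Let $n\geq3$ and $P=\{0,1\}^n$. Put $\field^{n-1}$ at the top vertex. At its $n$ neighbors put the lines spanned by $e_1,\dots,e_{n-1}$ and $e_1+\dots+e_{n-1}$, mapped by inclusion, and put $0$ elsewhere. Any $n-1$ of the lines are in direct sum. So the module is exact, and it is rectangle-decomposable on every proper face. It is not distributive. For $n=3$ this is dual to an example in~\cite{llo}.
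\end{exmp}

\begin{exmp}[One basis must serve all directions]
Over $(-\sN)^2$ let $M_{(-a,-b)}=x^a(x-1)^b\,\field[x]$, with inclusions as maps. Every square is a pullback, so $M$ is exact. Its restriction to every horizontal or vertical line is interval-decomposable. However, $x^a\field[x]+(x-1)^a\field[x]=\field[x]$ for all $a$. Each vector of an adapted basis at the origin would thus be divisible by $x^a$ or by $(x-1)^a$ for every $a$, which is absurd. So $M$ is not rectangle-decomposable.
\end{exmp}

\begin{exmp}[Theorem~\ref{thm:bases} fails for general axes]
We use a classical inverse system with trivial limit, cf.~\cite{hs}. There is a tree of height $\omega_1$ with countable levels $S_\alpha$ and no uncountable branch, in which every node extends to all higher levels~\cite[Chapter~II, \S5]{kunen}. Over $\omega_1^{\mathrm{op}}$, let $M_\alpha$ have basis $S_\alpha$, with the surjective maps that send a node to its predecessors.

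Enumerate $S_\alpha=\{s_0,s_1,\dots\}$. For $j\geq1$ choose $j'<j$ such that $s_{j'}$ has the largest set of common predecessors with $s_j$. Then $s_0$ and the differences $s_j-s_{j'}$ form an adapted basis. Indeed, $M_\alpha\to M_\beta$ kills $s_j-s_{j'}$ unless the image of $s_j$ differs from those of all earlier nodes, so the basis vectors that survive have independent images.

An interval summand of $M$ would, by surjectivity, give a non-zero compatible family $(m_\alpha)$. The finite supports of the $m_\alpha$ have non-decreasing size, hence eventually constant size, and they would yield an uncountable branch.
\end{exmp}

Finally, the descending chain condition is the weakest possible hypothesis for the cube criterion among those that pass to countable powers. The necessity below is a form of Chase's argument~\cite{chase}.

\begin{prop}\label{prop:power}
The direct power $M^{\sN}$ is rectangle-decomposable if and only if $M$ is weakly exact, distributive, and satisfies the descending chain condition on each chain of axial subspaces.
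\end{prop}
\begin{proof}
Images, kernels, finite sums and intersections commute with powers. So each of the three conditions holds for $M$ if and only if it holds for $M^\sN$. Sufficiency now follows from Theorem~\ref{thm:cubes}, and the first two conditions are necessary.

Suppose that $V_0\supsetneq V_1\supsetneq\cdots$ lie in one chain of axial subspaces of $M_t$, and that $M_t^\sN$ has an adapted basis. Put $W_j=V_j^\sN$ and $W_\infty=\bigcap W_j$. Choose inductively $j_1<j_2<\cdots$ and vectors $w_r\in W_{j_r}\setminus W_{j_r+1}$ supported on the $r$-th factor. Since expansions are finite, we can take $j_{r+1}$ so large that no basis vector occurring in $w_1,\dots,w_r$ lies in $W_{j_{r+1}}\setminus W_\infty$. Some basis vector $b_r\in W_{j_r}\setminus W_{j_r+1}$ occurs in $w_r$. It occurs neither in $w_1,\dots,w_{r-1}$ nor in $\sum_{l>r}w_l\in W_{j_{r+1}}$. Thus the vector $\sum_rw_r$ of the product involves all the $b_r$, which is impossible.
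\end{proof}

\begin{cor}
The conditions {\rm(i)--(iii)} of Theorem~\ref{thm:cubes} are equivalent for all modules over $P$ if and only if every $T_i$ is well-ordered.
\end{cor}
\begin{proof}
If the $T_i$ are well-ordered, every module is c-tame. Suppose instead that $x_0>x_1>\cdots$ in $T_i$, and let $M=\bigoplus_j\field_{\{t\,\mid\,t_i\geq x_j\}}$. Then $M^\sN$ is exact and distributive. The images $I_t^i(x_j)$ decrease strictly when $t_i=x_0$, so $M^\sN$ is not rectangle-decomposable by Proposition~\ref{prop:power}.
\end{proof}

\section{Applications}\label{sec:appl}

\subsection{q-tame modules}
For $s,t\in\sR^n$ write $s\ll t$ if $s_i<t_i$ for all $i$. A module is \emph{q-tame} if $\rho_s^t$ has finite rank for all $s\ll t$, and \emph{ephemeral} if these maps vanish. The \emph{observable category} is the quotient of the category of modules by the ephemeral ones~\cite{bgs,ccd}. Let $\overline M_t=\varinjlim_{\e>0}M_{t-\e}$, where $t-\e=(t_1-\e,\dots,t_n-\e)$. The natural morphism $\overline M\to M$ has ephemeral kernel and cokernel, because each $\rho_{t-\e}^t$ factors through $\overline M_t$.

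\begin{cor}\label{cor:qtame}
Let $M$ be a q-tame, weakly exact and distributive module over $\sR^n$. Then $\overline M$ is rectangle-decomposable, and block-decomposable if $M$ is exact. In particular, every exact q-tame module over $\sR^2$ is isomorphic in the observable category to a direct sum of block modules.
\end{cor}
\begin{proof}
The module $\overline M$ is a filtered colimit of shifts of $M$. Such colimits commute with images, kernels, finite sums and finite intersections, so they preserve weak exactness, exactness and distributivity. Each vector of $\overline M_t$ comes from $\overline M_{t-2\e}$ for some $\e>0$. The map $\overline M_{t-2\e}\to\overline M_t$ factors through $M_{t-2\e}\to M_{t-\e}$, so it has finite rank. Thus $\overline M$ is c-tame, and Theorem~\ref{thm:cubes} and Corollary~\ref{cor:blocks} apply.
\end{proof}

\subsection{Modules indexed over an up-set of the plane}
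The next result was known for pfd modules over the half-plane above the anti-diagonal~\cite{bcb,co}.

\begin{thm}\label{thm:upset}
Let $\Omega$ be an up-set of $T_1\times T_2$, and let $M$ be a module over $\Omega$ that is exact on all squares in $\Omega$. Suppose that every vector of every $M_t$ lies in a finite-dimensional image $\Ima\rho_s^t$. Then $M$ is a direct sum of modules $\field_{B\cap\Omega}$, where the $B$ are blocks.
\end{thm}
\begin{proof}
Let $\Gamma$ be a grid and $G=\Gamma\cap\Omega$. We extend $M|_G$ to $\Gamma$ by adding, one at a time, a maximal missing point $s$. If $s$ has two immediate successors $a,b$ in $\Gamma$, let $M_s$ be the pullback of $M_a\to M_{a\vee b}\leftarrow M_b$. Otherwise let $M_s=0$. The extension is exact on all elementary squares of $\Gamma$. A concatenation of two exact squares is exact, as one sees by lifting a compatible pair of vectors through one square and then through the other. So the extension is exact. It is c-tame because $\Gamma$ is finite, hence block-decomposable by Corollary~\ref{cor:blocks}.

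Each block of $\Gamma$ is the trace of a block $B$ of $T_1\times T_2$. When $B\cap G$ is non-empty it has a greatest element, so it is an interval of $G$. Therefore $M|_G$ is a direct sum of interval modules $\field_{B\cap G}$. Finite-dimensional images are artinian, so $M$ is interval-decomposable by Theorem~\ref{thm:compact}.

Let $\field_I$ be a summand. Given a finite set $Z\subseteq\Omega$, choose $G\supseteq Z$ as above such that $I\cap Z$ lies in a single component of $I\cap G$. By Lemma~\ref{lem:diag} this component has the form $B\cap G$, so $I\cap Z=B\cap Z$. Now the up-sets, the down-sets and the convex subsets of $T_i$ form closed subsets of the compact space $\{0,1\}^{T_i}$. Hence the blocks, together with $\emptyset$, form a compact subset of $\{0,1\}^{T_1\times T_2}$. It follows that a single block $B$ works for all $Z$, that is, $I=B\cap\Omega$.
\end{proof}

\subsection{Interlevel-sets persistence}
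Let $f\colon X\to\sR$ be continuous and let $\Omega=\{t\in\sR^2\mid t_1+t_2>0\}$. The interlevel-sets module of $f$ in degree $p$ is given by the singular homology groups
\[
M_t=H_p\bigl(f^{-1}((-t_1,t_2));\field\bigr),\qquad t\in\Omega .
\]

\begin{cor}\label{cor:interlevel}
If $\rho_s^t$ has finite rank for all $s\ll t$ in $\Omega$, then $M$ is a direct sum of modules $\field_{B\cap\Omega}$ with $B$ a block. This holds for every proper continuous function on a locally finite simplicial complex, and in particular for every continuous function on a compact polyhedron.
\end{cor}
\begin{proof}
The Mayer--Vietoris sequence shows that $M$ is exact. Singular cycles have compact support, so every class in $M_t$ comes from some $M_s$ with $s\ll t$ in $\Omega$. Theorem~\ref{thm:upset} gives the first assertion.

For the second, let $s\ll t$. The compact set $f^{-1}([-s_1,s_2])$ meets finitely many simplices and lies in the open set $f^{-1}((-t_1,t_2))$. Subdividing these simplices, we find a compact polyhedron between the two sets. The map $\rho_s^t$ factors through its homology, which is finite-dimensional.
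\end{proof}

The decomposition in Corollary~\ref{cor:interlevel} is an isomorphism of modules, not only an observable one. Thus the interlevel-sets barcode of~\cite{co} is defined for these functions without the pfd assumption.

\end{document}
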